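\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{etheorem}{Linear Existence Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\xb}{x_{\mathbf b}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
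\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Regularity uniformly in the Knudsen number]{Regularity of the Stationary Boltzmann Equation Uniformly in the Knudsen Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove gradient estimates for the stationary hard sphere Boltzmann equation with a non-isothermal diffuse wall which are uniform in the Knudsen number $\e\in(0,1]$. The domain is smooth and bounded, and need not be convex. The variation of the wall temperature is small, independently of $\e$. Although the distribution function may be discontinuous, it is locally Lipschitz in $x$ with values in $L^1_v$. At distance $d$ from the wall its gradient is bounded by a multiple of $1+\log_+(\e/d)+\e/\sqrt d$, and the last term is absent exactly when the domain is convex. Both singular terms are attained. As a consequence, Fourier's law holds pointwise outside the Knudsen layer.
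\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Heat conduction in a vessel $\Om\subset\R^3$ with an unevenly heated wall can be described at two levels. In a continuum the temperature solves an elliptic equation. In a rarefied gas one has to solve the stationary Boltzmann equation
\begin{equation}\label{BE}
\e\, v\cdot\nabla_xF=Q(F,F),\qquad (x,v)\in\Om\times\R^3,
\end{equation}
where $\e$ is the Knudsen number. For hard spheres,
\[
Q(F,F)(v)=\int_{\R^3}\int_{\Sp}|(v-u)\cdot\om|\,[F(u')F(v')-F(u)F(v)]\dd\om\dd u,
\]
with $u'=u+[(v-u)\cdot\om]\om$ and $v'=v-[(v-u)\cdot\om]\om$. Let $n$ be the outward normal and $T_W$ the wall temperature. On $\gamma_-=\{x\in\p\Om,\ n\cdot v<0\}$ we impose diffuse reflection:
\begin{equation}\label{BC}
F=\cM_{T_W(x)}(v)\,\sigma[F](x),\qquad \cM_T(v)=\frac{e^{-|v|^2/2T}}{2\pi T^2},\qquad \sigma[F]=\int_{n\cdot v>0}F\,n\cdot v\dd v .
\end{equation}

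For fixed $\e$ and nearly constant $T_W$, a bounded solution in a general domain was constructed in \cite{EGKM}; see \cite{Gui} for convex domains. The limit $\e\to0$ was justified in \cite{EGKM2} for temperature variations of order $\e$. Variations which are small but independent of $\e$ were treated in \cite{EGMW}. There the solution differs from a local Maxwellian by $O(\e)$ in $L^2$ and by $O(\e^{1/2})$ in $L^\infty$.

The two descriptions have very different regularity. Kinetic solutions are singular on the grazing set $\{n\cdot v=0\}$, and in a non-convex domain discontinuities travel into the interior \cite{Kim}. For such domains the time-dependent problem has a BV theory under diffuse reflection \cite{GKTTBV}, and a H\"older theory under specular reflection on a convex obstacle \cite{KL,AL}. In strictly convex domains, weighted $C^1$ estimates were obtained in \cite{GKTT} for the time-dependent problem and in \cite{CHK} for the linearized stationary problem. Chen and Kim \cite{CK} proved weighted $C^1$ and $C^{1,\beta}$ estimates for \eqref{BE}--\eqref{BC}; for later work see \cite{CK2,WW,CJ}. All of these results concern a fixed Knudsen number.

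Chen and Kim present their theorem as a first step toward a further goal: to quantify the interaction of transport, collisions and the wall during the passage to the continuum. The physics literature suggests what one should find. Macroscopic gradients diverge logarithmically at a flat wall \cite{TF,CLT}, and like $d^{-1/2}$ at distance $d$ from a convex body \cite{TT}. Around such a body there is also a sublayer of thickness $\e^2$ at the bottom of the Knudsen layer, called the S layer \cite{ST}. In this paper we carry out that program at the level of first derivatives. We prove a single estimate, valid for all $0<\e\le1$ and all smooth domains, which contains the fluid region, the Knudsen layer and the S layer, and we show that it is sharp. To our knowledge, no gradient estimate uniform in $\e$ was known for \eqref{BE}--\eqref{BC}, and no Lipschitz estimate was known in a non-convex domain even for fixed $\e$.

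Throughout, $c$ and $C$ are positive constants depending only on $\Om$, and $f\lesssim g$ or $f=O(g)$ means $|f|\le Cg$. Further dependence is shown by a subscript. We write $\jv=(1+|v|^2)^{1/2}$.

\subsection{Main Theorem}
Let $\Om$ be bounded and connected, with $C^\infty$ boundary. Fix a small $r_0>0$ and let $d\in C^\infty(\R^3)$ be the signed distance to $\p\Om$, positive in $\Om$, composed with a non-decreasing $1$-Lipschitz function which is the identity on $[-r_0,r_0]$ and is locally constant outside $[-2r_0,2r_0]$. In $\Om$, $d$ is comparable to the distance to the wall. For $x\in\bar\Om$ and $\om\in\Sp$ the backward exit length and position are
\[
\ell(x,\om)=\inf\{s>0:x-s\om\notin\Om\},\qquad \xb=x-\ell\om .
\]
When a velocity $v\ne0$ is given, $\om=v/|v|$.

\begin{definition}
The \emph{layer weight} is
\[
W(x)=1+\log_+\frac{\e}{d(x)}+\frac{\e}{\sqrt{d(x)}},
\]
where the last term is omitted if $\Om$ is convex. A wall temperature has \emph{size} $\delta$ if it is $\delta$-Lipschitz and
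\[
\|T_W-T_0\|_{L^\infty}\le\delta\e\quad\text{for some $T_0$ with }\|T_0-1\|_{C^2(\p\Om)}\le\delta .
\]
\end{definition}

If $T_W-1$ is small in $C^2$, then $T_W$ has small size for all $\e$ at once. The macroscopic fields are
\[
\rho=\int F\dd v,\quad \rho U=\int vF\dd v,\quad 3\rho T=\int|v-U|^2F\dd v,\quad q=\tfrac12\int|v-U|^2(v-U)F\dd v .
\]
The heat conductivity $\kappa(T)=\kappa_1\sqrt T$ is defined in \eqref{transport}.

\begin{mtheorem}
There is $\delta_0=\delta_0(\Om)>0$ such that, for every $0<\e\le1$ and every $T_W$ of size $\delta\le\delta_0$, the problem \eqref{BE}--\eqref{BC} has a solution $F\ge0$ of total mass $|\Om|$ with the following properties. For some function $\theta$ and constant $P$ with $\|\theta-1\|_{W^{2,4}(\Om)}+|P-1|\lesssim\delta$,
\begin{equation}\label{amp}
|F-M|\lesssim\delta\e\,\jv^{-5}e^{-|v|^2/3},\qquad M=\frac{P}{(2\pi)^{3/2}\theta^{5/2}}\,e^{-|v|^2/2\theta}.
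\end{equation}
At every $x\in\Om$,
\begin{equation}\label{grad}
\limsup_{h\to0}\frac1{|h|}\int_{\R^3}e^{|v|^2/4}|F(x+h,v)-F(x,v)|\dd v\lesssim\delta\,W(x).
\end{equation}
In particular $\rho,U,T$ are locally Lipschitz and $|\nabla\rho|+|\nabla U|+|\nabla T|\lesssim\delta W$. The wall flux $\sigma[F]$ is $C\delta$-Lipschitz on $\p\Om$. If $\Om$ is convex with positive curvature, then $F(\cdot,v)$ is locally Lipschitz for $v\neq0$, and
\begin{equation}\label{kin}
|\nabla_xF(x,v)|\lesssim\delta\,\frac{\jv e^{-|v|^2/4}}{|n(\xb)\cdot v|}.
\end{equation}
Finally, there is a bounded function $\varpi$ depending only on $\Om$, with $\varpi(s)\to0$ as $s\to0$, such that
\begin{equation}\label{fourier}
|q+\e\kappa(T)\nabla T|\le\delta\e\,\varpi(\e/d)\qquad\text{almost everywhere in }\{d\ge\e\}.
\end{equation}
\end{mtheorem}

Integrating \eqref{grad} along curves gives, for $x,x'\in\Om$ and $h=|x-x'|$,
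\begin{equation}\label{modulus}
\|F(x,\cdot)-F(x',\cdot)\|_{L^1_v}\lesssim\delta\Big(h+h\log_+\frac\e h+\e\sqrt h\Big),
\end{equation}
without the last term if $\Om$ is convex. This modulus is optimal in every domain.

\begin{theorem}\label{thm:sharp}
Let $y_0\in\p\Om$ and $n=n(y_0)$. There are $\lambda,c>0$, depending on $\Om$ and $y_0$, with the following property. If $0<\delta,\e\le c$ and $T_W(y)=1+\delta(\lambda\e-|y-y_0|)_+$, which has size $\delta$, then the solution constructed in the Main Theorem satisfies
\[
\mathcal O(h):=\int_{n\cdot v<0}|F(y_0-hn,v)-F(y_0,v)|\dd v\ge c\,\delta h\log\frac\e h\qquad(0<h\le c\e).
\]
If $\nabla^2d(y_0)$ has a positive eigenvalue, which happens at some point of every non-convex domain, then also $\mathcal O(h)\ge c\,\delta\e\sqrt h$ for $0<h\le c$.
\end{theorem}

\begin{remark}
For $d\ge\e$ we have $W\le2$, as for the limiting elliptic equation. The logarithm belongs to the Knudsen layer. The term $\e/\sqrt d$ exceeds $1$ exactly when $d<\e^2$, the thickness of the S layer. Since $\int_\Om W\lesssim1$, the functions $F$ are bounded in BV with respect to $x$, uniformly in $\e$.
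\end{remark}

\begin{remark}
Estimate \eqref{kin} is the weighted first derivative bound of \cite{CK} with a constant independent of $\e$. We need $T_W-1$ to be small in the Lipschitz norm, while \cite{CK} needs smallness only in $L^\infty$. We do not prove a uniform version of the $C^{1,\beta}$ estimate of \cite{CK}, nor uniqueness uniformly in $\e$. The proofs of \eqref{grad}--\eqref{fourier} apply to every solution satisfying \eqref{amp}.
\end{remark}

\begin{remark}
For $n\cdot v<0$, $F(y_0,v)$ is the limit of $F(y_0-hn,v)$ as $h\to0$, so Theorem \ref{thm:sharp} does bound the left side of \eqref{modulus} from below. Its wall temperature depends on $\e$. We make no claim about lower bounds for a fixed smooth $T_W$.
\end{remark}

\subsection{Major difficulties}
Differentiating along characteristics costs a factor $1/\e$. A bounded gradient therefore requires $F$ to be within $O(\e)$ of a Lipschitz Maxwellian \emph{pointwise}, Knudsen layer included. The bounds of \cite{EGMW} fall short of this by a factor $\e^{-1/2}$.

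The second difficulty is geometric. Without convexity there is no kinetic distance, $\ell$ is discontinuous, and $\nabla_xF$ is only a measure. A smooth wall may have flat parts and infinitely many ridges, so we cannot classify the tangencies or bound their number.

\subsection{From the size of the domain to the mean free path}
As in the uniform estimates of Avellaneda and Lin for homogenization \cite{AvL}, we treat large and small scales separately. A local energy inequality shows that the microscopic part of $(F-M)/\e$, less its Chapman--Enskog term, has mean size $(\e/\varrho)^{1/2}$ on balls of radius $\varrho$. This is summable against the second derivatives of the Green functions of the Stokes and Laplace operators, and \eqref{amp} follows by duality. The choice of fluid variables and the dual Stokes test function come from \cite{EGMW}, which builds on \cite{EGKM}. The last step, from local averages to $L^\infty$, is the method of \cite{Guo}.

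\subsection{Finite differences, visibility and mixing}
Below the mean free path we use finite differences. In place of the kinetic distance we use the minimum of $d$ along a ray. Near a tangency this minimum is monotone in the latitude of the ray, however many ridges the wall has. This controls the variation of $\ell$ after integration in $\om$, and it produces the weight $W$. The collision term is handled by a finite difference form of the mixing argument of \cite{CK}, which moves the derivative from $F$ to the kernel. The transfer from wall to wall needs a further ingredient. We show that it maps bounded functions to Lipschitz functions in every smooth domain, by applying the maximal inequality to $\sqrt\ell$.

Section 2 collects the preliminaries, including these geometric lemmas. We prove \eqref{amp} in Section 3, \eqref{grad} and \eqref{kin} in Section 4, \eqref{fourier} in Section 5, and Theorem \ref{thm:sharp} in Section 6.

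\section{Preliminary}

\subsection{Basic notions}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and
\[
w_0=\jv^5e^{|v|^2/3},\quad w=e^{3|v|^2/10},\quad \|G\|=\sup_vw_0|G|,\quad \|G\|_\infty=\sup_x\|G(x,\cdot)\| .
\]
We say that $G$ has \emph{zero moments} if $\int(1,v,|v|^2)G\dd v=0$. The collision frequency and Carleman's form of the gain term are
\[
\nu[G](v)=2\pi\int|v-u|G(u)\dd u,\qquad Q^+(H,G)(v)=2\int\frac{G(u)}{|u-v|}\Big(\int_{v+(u-v)^\perp}H\Big)\dd u .
\]
The form $Q^+$ is symmetric. We extend $Q$ to a symmetric bilinear form, so that
\[
2Q(H,G)=K_HG-\nu[H]G,\qquad K_HG=2Q^+(H,G)-H\nu[G],\qquad \cL_H:=-2Q(H,\cdot).
\]
Conservation of energy gives $\|\jv^{-1}Q(H,G)\|\lesssim\|H\|\|G\|$. We write $\nu=\nu[\mu]$, and fix $c_2>0$ such that $\nu[H]\ge4c_2\jv$ whenever $\|H-\mu\|$ is small.

A solution of \eqref{BE}--\eqref{BC} is a function with $\|F\|_\infty<\infty$ such that
\begin{equation}\label{mild}
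F(x,v)=E_F(\ell)\,\cM_{T_W(\xb)}\sigma[F](\xb)+\int_0^\ell\frac{E_F(s)}{\e|v|}Q^+(F,F)(x-s\om,v)\dd s,
\end{equation}
where $E_H(s)=\exp\{-(\e|v|)^{-1}\int_0^s\nu[H](x-s'\om,v)\dd s'\}$. Almost every ray from a given point misses a given null subset of $\p\Om$, and meets a given null subset of $\Om$ in a set of zero length. Hence two applications of the right side of \eqref{mild} turn an almost everywhere solution into a representative for which \eqref{mild} holds for all $x\in\bar\Om$ and $v\ne0$. We always use this representative. The same reasoning, applied to the Duhamel formula for $F-M$, shows that \eqref{amp} holds everywhere once it holds almost everywhere.

We record the following result from \cite[Sections 3 and 4]{EGKM}.

\begin{etheorem}
Let $\e>0$, $\|S\|_\infty+\|\jv\fb\|_\infty<\infty$ and $\iint S=\int_{\gamma_-}\fb\,n\cdot v=0$. Then
\begin{equation}\label{lin0}
\e v\cdot\nabla_xR+\cL_\mu R=S,\qquad R|_{\gamma_-}=\cM_1\sigma[R]+\fb
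\end{equation}
has exactly one solution with $\|R\|_\infty<\infty$ and $\iint R=0$.
\end{etheorem}

The conclusion persists if only $\|\jv^{-1}S\|_\infty+\|\fb\|_\infty<\infty$. To see this, subtract the solution of $\e v\cdot\nabla_xR_0+\nu R_0=S$ with inflow $\fb$, and then a multiple of $\mu\,x\cdot v$ to restore the two integral conditions.

\subsection{Properties of collision operators}
For a small $c_1>0$ put
\[
k(v,u)=|v-u|^{-3/2}\exp\Big\{-c_1|v-u|^2-c_1\frac{(|v|^2-|u|^2)^2}{|v-u|^2}\Big\},\qquad \Upsilon_e(\om)=|e\times\om|^{-1/2}\quad(e\in\Sp).
\]

\begin{lemma}\label{lem:k}
The kernel $k_H$ of $K_H$, and likewise that of $Q^+(H,\cdot)$, satisfies
\begin{equation}\label{kH}
\frac{w(v)}{w(u)}|k_H(v,u)|\lesssim\|H\|\,|v-u|^{1/2}e^{-c_1|v-u|^2}k(v,u).
\end{equation}
For $H=\mu$ this also holds with $w_0$ in place of $w$. Moreover, with $e=v/|v|$,
\begin{equation}\label{kint}
\jv^{-1}\lesssim\int_{|u-v|\le1}k\dd u\le\int k\dd u\lesssim\jv^{-1},\qquad \int_0^\infty k(v,r\om)\,r\dd r\lesssim\jv^{-1/2}\Upsilon_e(\om).
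\end{equation}
\end{lemma}

\begin{proof}
Let $a=|v-u|$ and $b=v\cdot(v-u)/a$, so that $|v|^2-|u|^2=2ab-a^2$. The plane integral in $Q^+$ is $O(\|H\|e^{-b^2/3})$, and the form $-b^2/3+\frac3{10}(2ab-a^2)$ is negative definite. This bounds the gain part. After weighting, the loss part is $O(\|H\|e^{-c|v|^2-c|u|^2})$, which suffices because $|2b-a|\le|v+u|$. For $H=\mu$ and $w_0$, use the form $-b^2/2+\frac13(2ab-a^2)$.

The first part of \eqref{kint} follows in polar coordinates centered at $v$. For the second, let $\xi=r^2-|v|^2$. Then $k\lesssim(a+|\xi|)^{-3/2}$, $a\ge|v||e\times\om|$ and $2r\dd r=\dd\xi$, which proves the claim for $|v|\ge1$. For $|v|\le1$ integrate $a^{-3/2}e^{-c_1a^2}r$ separately over $r\le2|v|$ and $r\ge2|v|$.
\end{proof}

Let $M$ be as in \eqref{amp}, with $(\theta,P)$ near $(1,1)$. We use the standard properties of $\cL_M$; see \cite{Gla}. It is self-adjoint on $L^2(M^{-1}\dd v)$, with null space $M\,\mathrm{span}\{1,v,|v|^2\}$. If $\Pi$ is the orthogonal projection onto this space, then
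\[
\int\frac{G\,\cL_MG}{M}\dd v\gtrsim|G-\Pi G|_M^2,\qquad |G|_M^2:=\int\frac{\jv G^2}{M}\dd v .
\]
On functions with zero moments, $\cL_\mu$ is an isomorphism from $\{\|G\|<\infty\}$ to $\{\|\jv^{-1}G\|<\infty\}$, by Lemma \ref{lem:k} and the Fredholm alternative. By perturbation the same holds for $\cL_M$, with an inverse that is smooth in $(\theta,P)$. Define
\[
A=v\otimes v-\tfrac13|v|^2I,\quad B=\tfrac12(|v|^2-5\theta)v,\quad \hat A=M^{-1}\cL_M^{-1}(MA),\quad \hat B=M^{-1}\cL_M^{-1}(MB).
\]
Then $\hat A$, $\hat B$ and their $\theta$-derivatives are $O(e^{|v|^2/5})$. The function $\hat A$ is even in $v$, $\hat B$ is odd, and $\int\hat B\otimes v\,M\dd v=0$. By rotation invariance and scaling,
\begin{equation}\label{transport}
\int\hat A_{ij}v_kv_lM\dd v=\mathsf a\,(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}),\qquad \int\hat B_iB_jM\dd v=\theta^2\kappa(\theta)\delta_{ij},
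\end{equation}
where $\mathsf a=\mathsf a(\theta,P)>0$ is smooth and $\kappa(\theta)=\kappa_1\sqrt\theta$ with $\kappa_1>0$.

\subsection{Properties of the backward exit length}
On $(0,\operatorname{diam}\Om)\times\Sp$ we use the measure
\[
\mathrm d\varsigma=\e^{-1}e^{-c_2s/\e}\dd s\dd\om ,
\]
whose total mass is $O(1)$. Fix a small $t>0$. We call $(x,h)$, with $|h|\le t$, an \emph{interior pair} if $d(x)\ge4t$, and a \emph{boundary pair} if $x,x+h\in\p\Om$. Let $\ell_0\le\ell_1$ be the two numbers $\ell(x,\om)$ and $\ell(x+h,\om)$. Put
\[
\fd_s(\om)=\min_{0\le s'\le s}d(x-s'\om),\qquad \fd^*_s(\om)=\inf_{0<s'\le s}\frac{d(x-s'\om)}{s'} .
\]
We note that for $x\in\p\Om$ and $n\cdot\om>0$, Taylor's formula gives $n\cdot\om\lesssim\ell(x,\om)$.

\begin{lemma}\label{lem:geo}
For an interior pair and any $e\in\Sp$,
\begin{equation}\label{geoint}
\iint\Upsilon_e\big\{\one_{\ell_0\le s<\ell_1}+\one_{|d(x-s\om)|\le4t}\big\}\dd\varsigma\lesssim\frac{tW(x)}\e .
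\end{equation}
For a boundary pair,
\begin{equation}\label{geobd}
\iint\big\{\one_{\ell_0\le s<\ell_1}+\e\,(n\cdot\om)_+\one_{|d(x-s\om)|\le4t}\big\}\dd\varsigma\lesssim t .
\end{equation}
For all $x\in\bar\Om$, $\lambda>0$ and $L\le\operatorname{diam}\Om$,
\begin{equation}\label{geoall}
\int_0^L\big|\{\om:|\fd_s^*(\om)|\le\lambda\}\big|\dd s\lesssim\lambda L,\qquad \iint(\one_\Om W^{7/4})(x-s\om)\dd\varsigma\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: rays ending near the wall.} A ball of radius $b\lesssim1$ meets $\{|d|\le t\}$ in a set of volume $O(tb^2)$. Consider a dyadic shell $|z-x|\sim s$. Its part within distance $b\le s$ of the line $x+\R e$ is covered by $O(s/b)$ such balls. Summing over dyadic $b$, and using $\dd s\dd\om=|z-x|^{-2}\dd z$, we get
\begin{equation}\label{shell}
\iint_{\text{shell}}\Upsilon_e\one_{|d|\le t}\dd s\dd\om\lesssim\sum_b\Big(\frac sb\Big)^{1/2}\frac{tsb}{s^2}\lesssim t .
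\end{equation}
The shells with $s\le t$ contribute $O(t)$ in total, and those with $s\ll d(x)-t$ contribute nothing. Hence, for $x\in\bar\Om$ and any $t>0$,
\begin{equation}\label{layer}
\iint\Upsilon_e\one_{|d(x-s\om)|\le t}\dd\varsigma\lesssim\frac t\e\Big(1+\log_+\frac{\e}{\max\{t,d(x)-t\}}\Big).
\end{equation}
This bounds the second term in \eqref{geoint}. With $t=\lambda\e$ it gives $\varsigma\{|d|\le\lambda\e\}\lesssim\lambda\log(2/\lambda)$ for $\lambda\le1$. Since $W\lesssim1+(\e/d)^{1/2}$, the second part of \eqref{geoall} follows. If $x\in\p\Om$ and $|d(x-s\om)|\le4t$, then $|n\cdot\om|\lesssim t/s+s$. Summing \eqref{shell} with this factor bounds the second term in \eqref{geobd}.

\textit{Step 2: tangent rays.} Let $(x,h)$ be an interior pair and $\ell_0\le s<\ell_1$. The values of $\fd_s$ for $x$ and $x+h$ differ by at most $t$, and exactly one of them is positive. So $|\fd_s(\om)|\le t$. If the minimum is attained at $s'=s$, then \eqref{layer} applies. This is always the case if $\Om$ is convex, since $d$ is then quasi-concave. Otherwise the minimum is attained at a point $s'\in(0,s)$ where $\om\cdot\nabla d=0$. Taylor's formula gives $d(x)\le t+Cs'^2$, so $s'\ge b:=c\sqrt{d(x)}$.

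Cover $[0,\operatorname{diam}\Om]$ by finitely many intervals $I$, and $\Sp$ by finitely many caps $V$, of small fixed diameter $c_0$. Fix $s$, and suppose that $I\times V$ contains such a pair $(s',\om)$. On $\{x-s'\om:(s',\om)\in I\times V\}$, the field $\nabla d$ is within $Cc_0$ of a unit vector $e_0$, and $|e_0\cdot\om|\le Cc_0$ on $V$. Take $e_0$ as north pole. As the latitude of $\om\in V$ increases, $d(x-s'\om)$ decreases at rate at least $s'/2$. Hence $\min_{s'\in I\cap[b,s]}d(x-s'\om)$ decreases at rate at least $b/2$. On each meridian it lies in $[-t,t]$ only on an arc of length at most $4t/b$. On $V$ we have $\Upsilon_e\lesssim|\beta-\beta_1|^{-1/2}+|\beta-\beta_2|^{-1/2}$, where $\beta$ is the longitude and $\beta_1,\beta_2$ are suitable constants. So the tangent directions have $\Upsilon_e\dd\om$-measure $O(t/\sqrt{d(x)})$ for each $s$. This proves \eqref{geoint}.

\textit{Step 3: the function $\fd_s^*$.} We may assume that $\lambda$ is small. Suppose $|\fd_s^*(\om)|\le\lambda$. If the infimum is attained at $s'=s$, then $|d(x-s\om)|\le\lambda s$. By \eqref{shell}, these pairs have measure $O(\lambda L)$ in $\{s\le L\}$. Otherwise it is attained at some $s'<s$, or as $s'\to0$ when $x\in\p\Om$. At that point $|d|\lesssim\lambda$ and $|\om\cdot\nabla d|\le\lambda$. Step 2 then applies to $\inf_{s'\in I\cap(0,s]}d(x-s'\om)/s'$, with rate $1/2$, and gives a set of directions of measure $O(\lambda)$. This proves the first part of \eqref{geoall}.

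For a boundary pair $d(x)=d(x+h)=0$, so $|d(x+h-s'\om)-d(x-s'\om)|\lesssim ts'$. Thus $\ell_0<s<\ell_1$ implies $|\fd_s^*|\lesssim t$, and \eqref{geobd} follows from \eqref{geoall}.
\end{proof}

\subsection{Properties of the transfer from wall to wall}

\begin{lemma}\label{Lemma:wall}
Let $|a(s)|+\e|a'(s)|\le e^{-c_2s/\e}$. For a bounded Borel function $\phi$ on $\p\Om$ and $y\in\p\Om$ set
\[
\mathcal T\phi(y)=\int_{\Sp}(n(y)\cdot\om)_+\,a(\ell(y,\om))\,\phi(\xb(y,\om))\dd\om .
\]
Then $|\mathcal T\phi(y)-\mathcal T\phi(y')|\lesssim|y-y'|\sup|\phi|$.
\end{lemma}

\begin{proof}
Let $h=y'-y$. We may assume that $t=|h|$ is small. Say that $z\in\p\Om$ is visible from $y$ if the open segment $(y,z)$ lies in $\Om$. By the area formula, $\mathcal T\phi(y)$ is the integral of $a(|y-z|)\mathcal G(y,z)\phi(z)$ over the visible points, where
\[
\mathcal G(y,z)=\frac{(n(y)\cdot(y-z))_+\,(n(z)\cdot(z-y))_+}{|y-z|^4}\lesssim1 .
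\]
For $|y-z|\ge2t$, each factor in the numerator is $O(|y-z|^2)$, and it changes by $O(t|y-z|)$ when $y$ is replaced by $y'$. So $a\mathcal G$ changes by $O(t/|y-z|)$, and the integral of the change over $\p\Om$ is $O(t)$. Recall that $n\cdot\om\lesssim\ell$. By symmetry in $y$ and $y'$ it remains to prove
\begin{equation}\label{Eset}
\int_{\mathcal E}\ell(y,\om)\dd\om\lesssim t,\qquad \mathcal E=\{\om:\ell(y,\om)\ge2t,\ \xb(y,\om)\text{ is not visible from }y'\}.
\end{equation}

Let $f=\sqrt{\ell(y,\cdot)}$. If $O$ is a rotation and $s$ lies strictly between $\ell(y,\om)$ and $\ell(y,O\om)$, then $|\fd_s^*(\om)|\le|O-I|$. By \eqref{geoall},
\[
\int_{\Sp}|f(O\om)-f(\om)|\dd\om\le\int\big|\{|\fd_s^*|\le|O-I|\}\big|\frac{\dd s}{2\sqrt s}\lesssim|O-I| .
\]
So $f\in BV(\Sp)$, with norm $O(1)$. Let $\mathfrak M$ be the maximal function of the measure $|Df|$. Then $|\{\mathfrak M>\Lambda\}|\lesssim1/\Lambda$. By Poincar\'e's inequality on dyadic caps, at a Lebesgue point $\om$ the mean of $|f-f(\om)|$ over the cap of radius $b$ about $\om$ is $O(b\,\mathfrak M(\om))$.

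Let $\om\in\mathcal E$ be a Lebesgue point and $z=\xb(y,\om)$. For some $\lambda\in(0,1)$ the point $y'+\lambda(z-y')$ is outside $\Om$. This point equals $z_\lambda+(1-\lambda)h$, where $z_\lambda=y-s\om$ and $s=\lambda\ell$. Since $d(y)=d(y')=0$,
\[
d(z_\lambda+(1-\lambda)h)-d(z_\lambda)=(1-\lambda)\int_0^1\big[\nabla d(z_\lambda+\beta(1-\lambda)h)-\nabla d(y+\beta h)\big]\cdot h\dd\beta .
\]
The two arguments of $\nabla d$ differ by $O(s)$. Therefore
\[
0<d(z_\lambda)\le sb,\qquad b:=Ct(1-\lambda).
\]
On the ray, $d\ge0$ within distance $(1-\lambda)s$ of $z_\lambda$. Taylor's formula with step $\pm\sqrt t\,(1-\lambda)s$ gives $|\om\cdot\nabla d(z_\lambda)|\lesssim\sqrt t$, while $|\nabla d(z_\lambda)|=1$. Hence $d(y-s\om')<0$ for $\om'$ in a fixed fraction of a cap of radius $Cb$ about $\om$. For these $\om'$ we have $f(\om')\le\sqrt s$, and so $f(\om)-f(\om')\ge\frac12(1-\lambda)\sqrt\ell$. We conclude that $\mathfrak M(\om)\gtrsim\sqrt\ell/t$.

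The part of $\mathcal E$ where $\ell\sim2^{-j}$ therefore has measure $O(2^{j/2}t)$. Summing over $j$ gives \eqref{Eset}.
\end{proof}

\section{Pointwise estimate uniformly in the Knudsen number}

In this section we construct $F$ and prove \eqref{amp}. Let $\|\theta-1\|_{W^{2,4}}+|P-1|\le\Lambda$, so that also $\|\theta-1\|_{C^{1,1/4}}\lesssim\Lambda$. Write $m[R]=\int vR\dd v$ and $\chi=\frac13(|v|^2-3)\mu$. The function $\chi$ has zero mass and momentum, and $\frac12\int|v|^2\chi\dd v=1$. We study
\begin{equation}\label{lin}
\begin{gathered}
v\cdot\nabla_xR+\e^{-1}\cL_MR=S+\tfrac52\chi\,m[R]\cdot\nabla\theta,\qquad R|_{\gamma_-}=\cM_\theta\sigma[R]+\fb,\qquad \iint R=0,\\
\text{where}\quad\int S\dd v=0\ \text{ in }\Om,\qquad \int_{n\cdot v<0}\fb\,n\cdot v\dd v=0\ \text{ on }\p\Om .
\end{gathered}
\end{equation}
Every solution has $\dv m[R]=0$ and $m[R]\cdot n=0$. The term with $\chi$ is artificial and will disappear at a fixed point. Put $\langle S\rangle=\sup_x\{|\int vS\dd v|+|\int|v|^2S\dd v|\}$.

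\begin{proposition}\label{prop:lin}
If $\Lambda$ is small, depending only on $\Om$, then for all $0<\e\le1$ and all data for which the right side below is finite, \eqref{lin} has a unique bounded solution, and
\begin{equation}\label{lin1}
\|R\|_\infty\lesssim\|\jv^{-1}S\|_\infty+\e^{-1}\langle S\rangle+\|\fb\|_\infty .
\end{equation}
If $j=\dv(\kappa(\theta)\nabla\theta)$ is bounded, $\fb=0$ and $S=S_\theta:=-\e^{-1}v\cdot\nabla_xM-\chi j$, then
\begin{equation}\label{lin2}
\|R\|_\infty\lesssim\Lambda+\|j\|_{L^\infty}.
\end{equation}
\end{proposition}

\begin{proof}[\textbf{Proof of \eqref{amp} in the Main Theorem}]
Given $\|j\|_{L^\infty}\le\delta$, solve $\dv(\kappa(\theta)\nabla\theta)=j$ with $\theta=T_0$ on $\p\Om$. This is Poisson's equation for $\theta^{3/2}$. Let $P=|\Om|/\int\theta^{-1}$, so that $\iint M=|\Om|$. We may take $\Lambda=C\delta$. By Proposition \ref{prop:lin} and the contraction principle, there is a unique $R$ in a ball $\|R\|_\infty\le C\delta$ which solves \eqref{lin} with
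\begin{equation}\label{data}
S=S_\theta+Q(R,R),\qquad \fb=\e^{-1}(\cM_{T_W}-\cM_{T_0})\,\sigma[M+\e R].
\end{equation}
Here we used $\langle Q(R,R)\rangle=0$ and $|T_W-T_0|\le\delta\e$. Set $j'=\frac52m[R]\cdot\nabla\theta$. Then $\|j'\|_{L^\infty}\le C\delta^2\le\delta$.

The map $j\mapsto j'$ is weak-$*$ continuous. Indeed, if $j_i\rightharpoonup j$, then $\theta_i\to\theta$ in $C^1(\bar\Om)$, and along a subsequence $R_i$ and its traces converge weak-$*$. Velocity averages of $R_i$ converge strongly \cite{GLPS}, so $Q(R_i,R_i)$ passes to the limit. By uniqueness the limit is the solution associated with $j$. The Schauder--Tychonoff theorem gives a fixed point $j'=j$. There the terms with $\chi$ cancel, and $F=M+\e R$ solves \eqref{BE}--\eqref{BC} and satisfies \eqref{amp}.

It remains to show that $F\ge0$. Since $\|F-\mu\|_\infty\lesssim\delta$, we have $\sigma[F]>0$, and $F>0$ for $|v|\le V$, where $V\to\infty$ as $\delta\to0$. Insert $Q^+(F,F)\ge-2Q^+(F_+,F_-)$ in \eqref{mild}. Lemma \ref{lem:k} gives $\sup wF_-\lesssim V^{-2}\sup wF_-$, so $F_-=0$.
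\end{proof}

The proposition is a consequence of the next two lemmas. We write $\Om_\varrho(x)=\Om\cap B_\varrho(x)$.

\subsection{From local averages to a pointwise bound}

\begin{lemma}\label{lem:local}
Let $R$ be a bounded solution of \eqref{lin0}, with arbitrary data. Put
\[
\Theta(x)=\int\jv|R(x,v)|\dd v,\qquad N_0=\sup_x\e^{-3}\int_{\Om_\e(x)}\Theta .
\]
If $\e$ is small, then $\|R\|_\infty\lesssim N_0+\|\jv^{-1}S\|_\infty+\|\fb\|_\infty$.
\end{lemma}

\begin{proof}
Let $\eta>0$. By Lemma \ref{lem:k}, the regions where $|v|$ is large, or $|v-u|$ is small or large, contribute little to $K_\mu$. Hence
\begin{equation}\label{loc1}
\|K_\mu R(x)\|\le\eta\|R\|_\infty+C_\eta\Theta(x).
\end{equation}
Duhamel's formula gives $R=R_w+R_c$, where
\[
R_w=E_\mu(\ell)R(\xb,v),\qquad R_c=\int_0^\ell\frac{E_\mu(s)}{\e|v|}(K_\mu R+S)(x-s\om,v)\dd s .
\]
In polar coordinates, $\int\jv|R_c|\dd v\lesssim\|\jv^{-1}S\|_\infty+\iint_{s<\ell}\|K_\mu R(x-s\om)\|\dd\varsigma$. Use \eqref{loc1}, discard the region $s\ll\e$, and change variables to $z=x-s\om$. This gives
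\begin{equation}\label{loc2}
\sup_x\int\jv|R_c|\dd v\le\eta\|R\|_\infty+C_\eta N_0+C\|\jv^{-1}S\|_\infty .
\end{equation}
Since $\ell\gtrsim n\cdot\om$ on $\p\Om$, we also have
\begin{equation}\label{loc3}
\sup|\sigma[R]|\le C\e^2\|R\|_\infty+\sup_x\int\jv|R_c|\dd v .
\end{equation}
Finally,
\begin{align*}
\sup\Theta&\lesssim\sup|\sigma[R]|+\|\fb\|_\infty+\sup_x\int\jv|R_c|\dd v,\\
\|R\|_\infty&\lesssim\sup|\sigma[R]|+\|\fb\|_\infty+\|K_\mu R\|_\infty+\|\jv^{-1}S\|_\infty .
\end{align*}
Choose $\eta$ small in \eqref{loc1}, then a much smaller $\eta$ in \eqref{loc2}, and then $\e$ small.
\end{proof}

\subsection{Local averages via energy and duality}

\begin{lemma}\label{lem:meso}
There is $C_0\ge1$ with the following property. Let $\e$ and $\Lambda$ be small, let $\varrho_0=C_0\e$, and let $Z$ be a bounded solution of \eqref{lin}. Put
\begin{gather*}
N^2=\sup_{x\in\bar\Om}\varrho_0^{-3}\int_{\Om_{\varrho_0}(x)}|Z|_M^2,\\
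\cD=\Big(\int_\Om\|\jv^{-1}S\|^4\Big)^{1/4}+\e^{-1}\langle S\rangle+\sup_{y\in\p\Om}\Big(\varrho_0^{-2}\int_{\p\Om\cap B_{\varrho_0}(y)}\|\fb\|^2\Big)^{1/2}.
\end{gather*}
Then $N\lesssim\cD+\sqrt\Lambda\,\|Z\|_\infty$.
\end{lemma}

\begin{proof}
Let $\lambda=\e/\varrho_0\le1$. The constants below do not depend on $\lambda$, provided $\varrho_0$ is small. Set
\[
\cA=N+\cD+\sqrt\Lambda\|Z\|_\infty,\qquad \cB=\lambda^{1/4}N+\lambda^{-1/4}\cD+\sqrt\Lambda\|Z\|_\infty ,
\]
so that $\lambda^{1/4}\cA\le\cB$. It suffices to prove $N\lesssim\cB$ and then to fix $\lambda$ small. Write
\[
Z=\frac MP\Big(p+m\cdot v+\tau\,\frac{|v|^2-5\theta}{2\theta}\Big)+g,\qquad g=Z-\Pi Z .
\]
Then $m=m[Z]$, $p=\frac13\int|v|^2Z\dd v$ and $\int Z\dd v=(p-\tau)/\theta$. On $\p\Om$ let $Z_\p=Z-\cM_\theta\sigma[Z]$ and $|Z_\p|_\gamma^2=\int|n\cdot v|Z_\p^2M^{-1}\dd v$. Let $S'$ be the right side of the equation in \eqref{lin}.

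\textit{Step 1: local energy.} Let $\varrho_0\le\varrho\lesssim1$. Let $\zeta$ be a cutoff equal to $1$ on $B_\varrho(x)$ and supported in $B_{2\varrho}(x)$. Multiply the equation by $\zeta^2Z/M$. Since $\fb$ carries no flux and $\cM_\theta$ is a multiple of $M$,
\[
|Z_\p|_\gamma^2=\int(n\cdot v)\frac{Z^2}M\dd v+2\int_{n\cdot v<0}|n\cdot v|\frac{\fb^2}M\dd v .
\]
The terms containing $\nabla M$ or $\chi$ are $O(\Lambda\|Z\|_\infty^2)$ pointwise in $x$. By covering, $\int_{\Om_{2\varrho}}|Z|_M^2\lesssim\varrho^3N^2$. With H\"older's inequality for the term containing $S$, we obtain
\begin{equation}\label{energy}
\frac1\e\int_\Om\zeta^2|g|_M^2+\int_{\p\Om}\zeta^2|Z_\p|_\gamma^2\lesssim\Big|\int_\Om\nabla\zeta^2\cdot\int\frac{vZ^2}M\dd v\Big|+\varrho^2\big(\cD^2+\cD N+\Lambda\|Z\|_\infty^2\big).
\end{equation}
In particular,
\begin{equation}\label{gdecay}
\int_{\Om_\varrho(x)}|g|_M^2\lesssim\e\varrho^2\cA^2 .
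\end{equation}

\textit{Step 2: pressure and boundary values.} The momentum equation is $\nabla p=-\dv\int Ag\dd v+\int vS\dd v$. For small $\varrho$, the set $\Om_\varrho(x)$ is star-shaped with respect to a ball of radius $\varrho/8$. So the Ne\v cas inequality holds on these sets with a uniform constant, and it holds on $\Om$ \cite[Chapter III]{Gal}. If $p_\varrho$ is the mean of $p$ on $\Om_\varrho(x)$, then \eqref{gdecay} gives $\|p-p_\varrho\|_{L^2(\Om_\varrho)}\lesssim\e^{1/2}\varrho\cA$. Thus $|p_\varrho-p_{2\varrho}|\lesssim(\e/\varrho)^{1/2}\cA$. Summing over dyadic $\varrho$, we get for the mean $p_\Om$ over $\Om$
\begin{equation}\label{press}
\varrho_0^{-3/2}\|p-p_\Om\|_{L^2(\Om_{2\varrho_0}(x))}\lesssim\lambda^{1/2}\cA .
\end{equation}
A direct computation gives $\int vZ^2M^{-1}\dd v=2pm/P+O(|g|_M|Z|_M)$. Also $\int\nabla\zeta^2\cdot m=0$, so we may replace $p$ by $p-p_\Om$ in \eqref{energy}. Taking $\varrho=\varrho_0$ and using \eqref{gdecay} and \eqref{press}, we find
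\begin{equation}\label{trace}
\varrho_0^{-2}\int_{\p\Om\cap B_{\varrho_0}(x)}|Z_\p|_\gamma^2\lesssim\cB^2 .
\end{equation}

\textit{Step 3: dual problems.} Fix $x_0\in\bar\Om$. Let $\psi$ be supported in $\Om_{\varrho_0}(x_0)$, with $\|\psi\|_{L^2}=\varrho_0^{-3/2}$. If $\psi$ is a vector field, solve $-\Delta\phi+\nabla\pi=\psi$ and $\dv\phi=0$. If it is a scalar, solve $-\Delta\phi=\psi$. In both cases $\phi=0$ on $\p\Om$. We use the classical $H^2$ estimate, and the bounds $|\nabla_x^i\nabla_y^l\mathsf G(x,y)|\lesssim|x-y|^{-1-i-l}$ for the Green functions $\mathsf G$, which vanish when $x$ or $y$ is on $\p\Om$ \cite{Sol,Gal}. They give
\[
\|\nabla^2\phi\|_{L^2}\lesssim\varrho_0^{-3/2},\qquad \|\nabla\phi\|_{L^2}\lesssim\varrho_0^{-1/2},\qquad \|\nabla\phi\|_{L^2(\p\Om)}\lesssim\varrho_0^{-1},
\]
and, for $|x-x_0|\ge2\varrho_0$,
\[
|\nabla^i\phi(x)|\lesssim|x-x_0|^{-1-i}\quad(i\le2),\qquad |\nabla\phi(x)|\lesssim\frac{d(x_0)+\varrho_0}{|x-x_0|^3}\quad\text{if }x\in\p\Om .
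\]
Consequently $\|\phi\|_{L^1}+\|\nabla\phi\|_{L^{4/3}}+\||x-x_0|\nabla^2\phi\|_{L^1}\lesssim1$. By \eqref{gdecay} and \eqref{trace},
\begin{equation}\label{dualerr}
\int_\Om|\nabla^2\phi||g|_M\lesssim\sum_{\varrho=2^i\varrho_0}\Big(\frac\e\varrho\Big)^{1/2}\cA\lesssim\cB,\qquad \int_{\p\Om}|\nabla\phi||Z_\p|_\gamma\lesssim\cB .
\end{equation}

In the vector case let $\Phi_0=\phi\cdot v$ and $\Phi_1=\hat A:\nabla\phi$. In the scalar case let $\Phi_0=\frac12(|v|^2-5\theta)\phi$ and $\Phi_1=\hat B\cdot\nabla\phi$. Test \eqref{lin} with $\Phi_0+\e\Phi_1$. The term $\iint Z\,v\cdot\nabla\Phi_0$ cancels against $\iint\Phi_1\cL_MZ$ and, in the scalar case, against the artificial term. What remains is
\begin{equation}\label{dual}
\iint Z\,v\cdot\nabla_x\Phi_1=\int_{\p\Om}\int(n\cdot v)\Phi_1Z-\iint\Phi_1S'-\frac1\e\iint\Phi_0S .
\end{equation}
Since $\int v\,\Phi_1M\dd v=0$, we may replace $Z$ by $Z_\p$ in the boundary term. So the right side of \eqref{dual} is $O(\cB)$. By parity, \eqref{transport} and \eqref{dualerr}, the left side equals
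\[
\int_\Om\frac{\mathsf a}P\,m\cdot\Delta\phi+O(\cB)\qquad\text{or}\qquad\int_\Om\frac{\theta\kappa}P\,\tau\Delta\phi+O(\cB),
\]
respectively. Freezing the coefficient at $x_0$ costs $O(\Lambda\|Z\|_\infty)\||x-x_0|\nabla^2\phi\|_{L^1}=O(\cB)$. As $\int m\cdot\nabla\pi=0$, we obtain $\int m\cdot\psi=O(\cB)$ and $\int\tau\psi=O(\cB)$. Hence
\[
\varrho_0^{-3/2}\|(m,\tau)\|_{L^2(\Om_{\varrho_0}(x_0))}\lesssim\cB .
\]
The mass condition $\int(p-\tau)/\theta=0$ and \eqref{press} now give $|p_\Om|\lesssim\cB$. Together with \eqref{gdecay} and \eqref{press}, this proves $N\lesssim\cB$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:lin}}]
Let $\e\le\e_0$, with $\e_0$ so small that both lemmas apply. View \eqref{lin} as \eqref{lin0}, with $2Q(M-\mu,R)$, the artificial term and $(\cM_\theta-\cM_1)\sigma[R]$ placed in the data. These terms are $O(\Lambda\|R\|_\infty)$, so Lemma \ref{lem:local} gives
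\begin{equation}\label{comb}
\|R\|_\infty\lesssim N_0+\e\|\jv^{-1}S\|_\infty+\|\fb\|_\infty .
\end{equation}
Lemma \ref{lem:meso} with $Z=R$, together with $N_0\lesssim N$, proves \eqref{lin1} for small $\Lambda$.

For \eqref{lin2}, let $G=-\theta^{-2}M\hat B\cdot\nabla\theta$. It has zero moments, is odd in $v$, and satisfies
\[
\cL_MG=-v\cdot\nabla_xM,\qquad \int BG\dd v=-\kappa\nabla\theta,\qquad \|G\|_\infty\lesssim\Lambda .
\]
Then $Z=R-G$ solves \eqref{lin} with source $-v\cdot\nabla_xG-\chi j$ and boundary datum $\cM_\theta\sigma[G]-G$. The source has zero moments, by the definition of $j$. So $\cD\lesssim\Lambda+\|j\|_{L^\infty}$. Lemma \ref{lem:meso} for $Z$ and \eqref{comb} for $R$ give \eqref{lin2}.

For solvability, consider the Banach space of $R$ with $\|R\|_\infty+\|\jv^{-1}v\cdot\nabla_xR\|_\infty<\infty$, $\dv m[R]=0$, $m[R]\cdot n=0$ and $\iint R=0$. Problem \eqref{lin} defines a bounded operator from it to the space of data $(S,\fb)$, and this operator is continuous in $(\e,\theta,P)$. It is an isomorphism when $(\theta,P)=(1,1)$, by the Linear Existence Theorem. For $\e\le\e_0$ we use \eqref{lin1} and the method of continuity along the segment from $(1,1)$ to $(\theta,P)$. For $\e\in[\e_0,1]$, the inverse at $(1,1)$ is uniformly bounded by compactness of the interval. Solvability and both estimates then follow by perturbation.
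\end{proof}

\section{Differences along the trajectory: mixing via collision and reflection}

We now prove \eqref{grad} and \eqref{kin}. From \eqref{amp},
\begin{equation}\label{large}
\|F(x)-F(x')\|\lesssim\delta(\e+|x-x'|),\qquad \|\jv^{-1}Q(F,F)\|_\infty\lesssim\delta\e,\qquad \|F-\mu\|_\infty\lesssim\delta .
\end{equation}
Write $\sigma=\sigma[F]$. For $|h|\le t\le\e$, wherever both points lie in $\bar\Om$, put
\begin{gather*}
D(x)=F(x+h)-F(x),\qquad \bar F(x)=\tfrac12\{F(x+h)+F(x)\},\\
J=K_{\bar F}D,\qquad \mathcal K(x,v)=\int k(v,u)w(u)|D(x,u)|\dd u .
\end{gather*}
Then $\|D\|\lesssim\delta\e$ and $w|J|\lesssim\mathcal K\lesssim\delta\e$. Since $\e v\cdot\nabla_xD+\nu[\bar F]D=J$, we have $D=D_w+D_c$, where
\[
D_w=E_{\bar F}(\ell_0)D(x-\ell_0\om,v),\qquad D_c=\int_0^{\ell_0}\frac{E_{\bar F}(s)}{\e|v|}J(x-s\om,v)\dd s .
\]
We will use
\begin{equation}\label{E}
E_{\bar F}(s)\le e^{-4c_2s\jv/(\e|v|)},\qquad |E_{\bar F}(s)-E_\mu(s)|\lesssim\delta e^{-c_2s/\e}.
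\end{equation}
For fixed $t$ the following quantities are finite. The first two suprema run over interior pairs and $v\ne0$:
\[
\cI_1=\sup\frac{\mathcal K(x,v)}{tW(x)},\qquad \cI_2=\sup\frac{w(v)|J(x,v)|}{tW(x)},\qquad \cI_3=\sup_{y,y'\in\p\Om}\frac{|\sigma(y)-\sigma(y')|}{t+|y-y'|}.
\]

\begin{proposition}\label{prop:diff}
Let $\eta>0$. For all sufficiently small $t$, depending on $\eta$ and $\e$,
\begin{align}
\cI_1&\le C(\cI_2+\cI_3+\delta),\label{I1}\\
\cI_2&\le C\cI_3+C(\eta+\delta)\cI_1+C_\eta\delta,\label{I2}\\
\cI_3&\le C\delta\cI_3+C(\eta+\delta)\cI_1+C_\eta\delta .\label{I3}
\end{align}
\end{proposition}

\begin{proof}[\textbf{Proof of \eqref{grad} in the Main Theorem}]
Choose $\eta$ small and then $\delta_0$ small. The proposition gives
\begin{equation}\label{closed}
\cI_1+\cI_2+\cI_3\lesssim\delta\qquad\text{for all sufficiently small }t .
\end{equation}
Integrate $\mathcal K(x,v)$ against $e^{-|v|^2/100}\dd v$. By the symmetry of $k$ and the lower bound in \eqref{kint}, we get $\int e^{|u|^2/4}|D(x,u)|\dd u\lesssim\delta tW(x)$. Taking $t=|h|$ proves \eqref{grad}. Letting $t\to0$ in $\cI_3$ shows that $\sigma$ is $C\delta$-Lipschitz.
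\end{proof}

\subsection{The contribution of the wall}
Let $(x,h)$ be a pair of either kind. Put $z=\xb(x,\om)$ and $z'=\xb(x+h,\om)$, so that $|z-z'|\le t+\ell_1-\ell_0$. Let $\Gamma(v)=\jv/(|v|w_0(v))$. After length $\ell_0$ one of the two rays has reached the wall. We follow the other one for the remaining length, using \eqref{BE} and \eqref{large}:
\begin{equation}\label{wall0}
D(x-\ell_0\om,v)=\cM_{T_W(z')}\sigma(z')-\cM_{T_W(z)}\sigma(z)+O\big(\delta(\ell_1-\ell_0)\Gamma(v)\big).
\end{equation}
We use this when $\ell_1-\ell_0\le\e$, and $\|D\|\lesssim\delta\e$ otherwise. The result is
\begin{equation}\label{wall1}
|D_w|\lesssim(\cI_3+\delta)\,\Gamma(v)\,e^{-c_2\ell_0/\e}\Big(t+\int_{\ell_0}^{\ell_1}e^{-c_2s/\e}\dd s\Big).
\end{equation}
For an interior pair, \eqref{kint} and \eqref{geoint} give
\begin{equation}\label{wall2}
\int k(v,u)w(u)|D_w(x,u)|\dd u\lesssim(\cI_3+\delta)\,tW(x).
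\end{equation}

For a boundary pair we claim the better bound
\begin{equation}\label{wall3}
\Big|\int(n(x)\cdot v)_+D_w(x,v)\dd v\Big|\lesssim\delta(1+\cI_3)\,t .
\end{equation}
Let $\tilde\sigma=\sigma-\sigma[\mu]=O(\delta)$ and $\Delta(\om)=t+\e^{-1}\int_{\ell_0}^{\ell_1}e^{-c_2s/\e}\dd s$. Then $\int\Delta\dd\om\lesssim t$ by \eqref{geobd}. Since $\e\le1$ and $\ell_1\lesssim1$, we also have $e^{-c_2\ell_0/\e}(t+\ell_1-\ell_0)\lesssim\Delta$.

In \eqref{wall0} replace both wall Maxwellians by $\cM_1$, using that $T_W$ is $\delta$-Lipschitz and $T_W-1=O(\delta)$. Next replace $E_{\bar F}$ by $E_\mu$, using \eqref{E}. Finally replace $E_\mu(\ell_0)$ by $E_\mu(\ell_1)$ in the term which belongs to the longer ray. With $\ell=\ell(x,\om)$ and $\ell'=\ell(x+h,\om)$ we obtain
\[
D_w=\cM_1\big\{E_\mu(\ell')\tilde\sigma(z')-E_\mu(\ell)\tilde\sigma(z)\big\}+O\big(\delta(1+\cI_3)\Gamma(v)\Delta(\om)\big).
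\]
Integrate against $(n(x)\cdot v)_+$, and change $n(x)$ to $n(x+h)$ in the first term at a cost $O(\delta t)$. The main part becomes $\mathcal T\tilde\sigma(x+h)-\mathcal T\tilde\sigma(x)$, with
\[
a(s)=\int_0^\infty\cM_1(r)e^{-\nu(r)s/(\e r)}r^3\dd r .
\]
Lemma \ref{Lemma:wall} proves \eqref{wall3}.

\subsection{The contribution of the collisions}
Split $D_c=D_c^\flat+D_c^\circ$, according to whether $d(x-s\om)<4t$ or $d(x-s\om)\ge4t$. In $D_c^\flat$ we use only $w|J|\lesssim\delta\e$. By \eqref{geoint} and \eqref{geobd},
\begin{equation}\label{flat}
\int k(v,u)w(u)|D_c^\flat(x,u)|\dd u\lesssim\delta tW(x),\qquad \int(n\cdot v)_+|D_c^\flat(x,v)|\dd v\lesssim\delta t,
\end{equation}
for interior and boundary pairs respectively. To treat $D_c^\circ$, introduce the norm
\[
[\psi]=\Big\|\int_0^\infty\frac{|\psi(r\om)|}{w(r)}\,r\dd r\Big\|_{L^3(\Sp)} .
\]
By \eqref{kint}, $[w\,k(v,\cdot)]\lesssim\jv^{-1/2}$. For any set $\mathcal N$ of pairs $(s,\om)$ with $x-s\om\in\Om$, H\"older's inequality and \eqref{geoall} give
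\begin{equation}\label{holder}
\int\frac{|\psi(v)|}{w(v)}\int\one_{\mathcal N}\frac{e^{-c_2s/\e}}{\e|v|}W(x-s\om)\dd s\dd v\lesssim[\psi]\,\varsigma(\mathcal N)^{2/21}.
\end{equation}

\begin{lemma}\label{lem:mix}
Let $\mathcal F$ be a fixed family of functions which is precompact for $[\,\cdot\,]$, and let $\eta>0$. If $t$ is small, depending on $\eta$ and $\e$, then for all $\psi\in\mathcal F$ and all pairs of either kind,
\[
\Big|\int\psi(v)D_c^\circ(x,v)\dd v\Big|\le C(\eta+\delta)\,t\,\cI_1+C_\eta\delta t .
\]
The constants may depend on $\mathcal F$.
\end{lemma}

\begin{proof}
We make four replacements. Each error is estimated by \eqref{holder} and by the bound $\mathcal K\le t\cI_1W$ on $\{d\ge4t\}$.

First, at a cost $O(\eta t\cI_1)$, we replace $\psi$ by one of finitely many functions in $C_c^1(\R^3\setminus\{0\})$.

Second, we replace $E_{\bar F}$ and $K_{\bar F}$ by $E_\mu$ and $K_\mu$. By \eqref{E} and \eqref{kH} this costs $O(\delta t\cI_1)$.

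Third, the kernel $k_\mu$ is continuous off the diagonal and satisfies \eqref{kH}. So there is $\tilde k\in C_c^1(\R^6)$ with $w(v)|k_\mu-\tilde k|\le\eta\,w(u)k$ for $v\in\operatorname{supp}\psi$. Replacing $k_\mu$ by $\tilde k$ costs $O(\eta t\cI_1)$.

Fourth, we smooth the domain of integration. For $z=x-s\om$ let
\[
\mathfrak m(z)=s\,\fd_s^*(\om)=\inf_{0<\lambda\le1}\lambda^{-1}d(x+\lambda(z-x)).
\]
This function is $1$-Lipschitz in $z$, and $\mathfrak m\le d$. For a small $b>0$ put $\Xi(z)=\phi_1(s/\e)\phi_2(\mathfrak m(z)/\e)$, where $\phi_1,\phi_2$ are smooth with values in $[0,1]$. The function $\phi_1$ equals $1$ on $[2b,1/b]$ and vanishes outside $[b,2/b]$. The function $\phi_2$ vanishes on $(-\infty,b^2]$ and equals $1$ on $[2b^2,\infty)$. Assume $4t\le b^2\e$. On the support of $\Xi$ we then have $d(z)\ge4t$ and $s<\ell(x,\om)$. Moreover $\Xi$ agrees with the indicator of $\{s<\ell_0,\ d(z)\ge4t\}$ outside the set
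\[
\{s<2b\e\}\cup\{s>\e/b\}\cup\{0\le\fd_s^*\le b\}\cup\{\ell_0\le s<\ell_1\}.
\]
By Lemma \ref{lem:geo} this set has $\varsigma$-measure $O(b+\sqrt t/\e)$. Choose $b$ small depending on $\eta$, and then $t$ small. Replacing the indicator by $\Xi$ costs $O(\eta t\cI_1)$.

After the change of variables $z=x-s\om$, we are left with $\iint\Psi(z,u)D(z,u)\dd u\dd z$, where
\[
\Psi(z,u)=\frac{\Xi(z)}{\e s^2}\int_0^\infty\psi(r\om)\,e^{-\nu(r)s/(\e r)}\,\tilde k(r\om,u)\,r\dd r .
\]
This function is supported in $\{|z-x|\le2\e/b,\ d(z)\ge4t,\ |u|\le C_\eta\}$, and $|\nabla_z\Psi|\le C_\eta\e^{-4}$. We move the difference onto $\Psi$ and use \eqref{large}:
\[
\Big|\iint\Psi D\Big|=\Big|\iint\{\Psi(z-h,u)-\Psi(z,u)\}\{F(z,u)-F(x,u)\}\Big|\le C_\eta\,t\e^{-4}\cdot\e^3\cdot\delta\e=C_\eta\delta t .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:diff}}]
In $D_c^\circ$ we have $w|J|\le t\cI_2W$. So \eqref{I1} follows from \eqref{wall2}, \eqref{flat} and \eqref{holder}.

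For an interior pair, \eqref{kH} gives
\[
w(v)J(x,v)=\int\psi_v(u)D(x,u)\dd u+O(\delta t\cI_1W(x)),\qquad \psi_v=w(v)k_\mu(v,\cdot).
\]
The family $\{\psi_v\}$ is precompact. Indeed $[\psi_v]\to0$ as $|v|\to\infty$. Also $v\mapsto\psi_v$ is continuous, because by \eqref{kH} the part of $\psi_v$ where $|v-u|$ is small or large has small norm, uniformly in $v$. Now \eqref{wall2}, \eqref{flat} and Lemma \ref{lem:mix} give \eqref{I2}.

For a boundary pair,
\[
\sigma(x+h)-\sigma(x)=\int(n(x)\cdot v)_+D(x,v)\dd v+O(\delta t),
\]
because the change of normal does not affect the flux of $\mu$. By \eqref{wall3}, \eqref{flat} and Lemma \ref{lem:mix} for the family $\{(e\cdot v)_+:e\in\Sp\}$, the quotient $|\sigma(x+h)-\sigma(x)|/t$ is bounded by the right side of \eqref{I3}. Two points $y,y'$ in one component of $\p\Om$ are joined by a chain of $O(1+|y-y'|/t)$ boundary pairs. Points in different components satisfy $|y-y'|\ge c$ and $|\sigma(y)-\sigma(y')|\lesssim\delta$. This proves \eqref{I3}.
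\end{proof}

\subsection{Strictly convex domains}

\begin{proof}[\textbf{Proof of \eqref{kin} in the Main Theorem}]
Fix $x\in\Om$ and $v\neq0$. Let $\alpha=|n(\xb)\cdot\om|>0$ and $\beta=|v|/\jv$. For small $t$, both $\ell_1-\ell_0$ and the length of the part of the ray in $\{d<4t\}$ are $O(t/\alpha)$. By \eqref{wall1} and \eqref{closed},
\[
w\,(|D_w|+|D_c^\flat|)\lesssim\frac{\delta t}{\alpha\beta}.
\]
The full chord through $x$ has length at least $c\alpha$. By positive curvature, $d$ at a point of the chord is at least $c$ times the product of the distances to its two ends. Hence $d(x-s\om)\gtrsim\alpha\min\{s,\ell-s\}$. Since $W=1+\log_+(\e/d)$, \eqref{E} and \eqref{closed} give
\[
w|D_c^\circ|\lesssim\delta t\int_0^\ell\frac{e^{-4c_2s/(\e\beta)}}{\e\beta}\Big(1+\log_+\frac{\e}{\alpha\min\{s,\ell-s\}}\Big)\dd s\lesssim\delta t\Big(1+\log\frac1{\alpha\beta}\Big).
\]
Take $t=|h|\to0$.
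\end{proof}

\section{Fourier's law outside the Knudsen layer}

\begin{lemma}\label{lem:liou}
Let $M_0$ be a constant Maxwellian of the form \eqref{amp}, close to $\mu$. If $\|G\|_\infty<\infty$ and $v\cdot\nabla_xG+\cL_{M_0}G=0$ in $\R^3\times\R^3$, then $G$ is independent of $x$ and $\cL_{M_0}G=0$.
\end{lemma}

\begin{proof}
The operator $i\xi\cdot v+\cL_{M_0}$, from $L^2(\jv M_0^{-1})$ to $L^2(\jv^{-1}M_0^{-1})$, is Fredholm of index zero, since $K_{M_0}$ is compact. An element of its kernel is annihilated by $\cL_{M_0}$, and then by $\xi\cdot v$. So for $\xi\ne0$ the operator has an inverse, which is smooth in $\xi$. The Fourier transform of $G$ in $x$ is therefore supported at the origin. A bounded polynomial is constant.
\end{proof}

\begin{proof}[\textbf{Proof of \eqref{fourier} in the Main Theorem}]
With $R=(F-M)/\e$, \eqref{amp} gives
\[
q=\e\int BR\dd v+O(\delta^2\e^2),\qquad T=\theta+O(\delta\e).
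\]
By \eqref{grad}, the left side of \eqref{fourier} is $O(\delta\e)$ on $\{d\ge\e\}$. Take any sequence of solutions, and points $x_i$ at which $\rho,U,T$ are differentiable, such that $L_i=d(x_i)/\e_i\to\infty$. It suffices to show that, along a subsequence,
\begin{equation}\label{two}
\delta_i^{-1}\Big(\int BR_i\dd v+\kappa(\theta_i)\nabla\theta_i\Big)(x_i)\to0,\qquad \delta_i^{-1}\nabla(T_i-\theta_i)(x_i)\to0 .
\end{equation}
Use the variable $X=(x-x_i)/\e_i$. We may assume that $M_i\to M_0$ and $\nabla\theta_i/\delta_i\to\xi$, locally uniformly in $X$, where $M_0$ and $\xi$ are constant. We may also assume $R_i/\delta_i\rightharpoonup R_0$ weak-$*$. Let $\theta_0$ be the temperature of $M_0$. Then
\[
v\cdot\nabla_XR_0+\cL_{M_0}R_0=-(v\cdot\xi)\,\p_\theta M_0 .
\]
By Lemma \ref{lem:liou}, $R_0$ is independent of $X$, and $R_0+\theta_0^{-2}M_0\hat B\cdot\xi$ is in the null space of $\cL_{M_0}$. By \eqref{grad}, the moments of $R_i/\delta_i$ are locally equi-Lipschitz in $X$, so they converge pointwise. With \eqref{transport} this proves the first limit in \eqref{two}.

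For the second, fix $e\in\Sp$ and take $h_i=t_ie$. We choose $t_i$ so small that \eqref{closed} holds, $t_i/\e_i\to0$, and the difference quotients of the moments at $x_i$ are within $o(\delta_i)$ of the derivatives. Let $D_i=D/(\delta_it_i)$ and $J_i=J/(\delta_it_i)$. Since $F=M+\e R$ and $\nabla_XR_0=0$,
\[
D_i\to D_0:=(\xi\cdot e)\,\p_\theta M_0\qquad\text{in distributions.}
\]
For $|X|\le L_i/2$ we have $W\le2$, so $w|J_i|\lesssim1$. For $|X|\le L_i/4$, let $D_i^1$ be the part of $D_c/(\delta_it_i)$ which comes from $s\le\e_iL_i/8$. Then $w|D_i^1|\lesssim1$. The estimates \eqref{wall2}, \eqref{flat} and \eqref{holder} apply to $D_i-D_i^1$ with an extra factor $e^{-cL_i}$, by \eqref{E} and \eqref{wall1}. Thus
\[
\sup_{|X|\le L_i/4}\ \sup_v\int k(v,u)w(u)|D_i-D_i^1|\dd u\to0 .
\]
It follows that $D_i^1\rightharpoonup D_0$ weak-$*$, and that $w|J_i-K_{M_0}D_i^1|\to0$ locally uniformly in $X$. Hence, for $\psi\in\{1,v,|v|^2\}$ and any $L>0$,
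\[
\int\psi\,D_i(0,v)\dd v=\int\psi(v)\int_0^L\frac{e^{-\nu[M_0]s/|v|}}{|v|}(K_{M_0}D_i^1)(-s\om,v)\dd s\dd v+O(e^{-cL})+o(1).
\]
In the variables $(-s\om,u)$, the integral on the right pairs $wD_i^1$ with a fixed integrable function. Let $i\to\infty$ and then $L\to\infty$. Since $K_{M_0}D_0=\nu[M_0]D_0$, the limit is $\int\psi D_0\dd v$. So the derivatives of the five moments of $F_i$ and of $M_i$ at $x_i$ differ by $o(\delta_i)$. The temperature is a smooth function of these moments, and the second limit in \eqref{two} follows.
\end{proof}

\section{Optimality of the layer weight}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
Take $T_0=1$. Then $j=0$ is a fixed point in Section 3, with $\theta=P=1$ and $M=\mu$. Let $a=\delta\lambda$. In \eqref{data} we have $S=Q(R,R)$ and $\|\fb\|_\infty\lesssim a$, and $\fb$ is supported in $B_{\lambda\e}(y_0)$. By \eqref{lin1}, $\|R\|_\infty\lesssim a$. Let $x=y_0-hn$.

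\textit{The logarithm.} Let $\beta=-n\cdot\om$ lie in $[\beta_0,1/2]$, where $\beta_0=\max\{C\sqrt h,\,4h/(\lambda\e)\}$. Since $d(x-s\om)=h-\beta s+O(s^2)$, we have $h/(2\beta)\le\ell\le2h/\beta$. The point $z=\xb(x,\om)$ satisfies $ch/\beta\le|z-y_0|\le\lambda\e$. So $T_W(y_0)-T_W(z)\gtrsim\delta h/\beta$. For $1\le|v|\le2$ we have $|Q(F,F)|\lesssim a\e$, and therefore
\[
F(x,v)-F(y_0,v)=\cM_{T_W(z)}\sigma(z)-\cM_{T_W(y_0)}\sigma(y_0)+O(\lambda\delta h/\beta).
\]
The functions $\cM_T$ and $\p_T\cM_T$ of $|v|\in[1,2]$ are linearly independent. So the first two terms have $L^1$ norm in $|v|$ at least $c\delta h/\beta$, whatever the two values of $\sigma$ are. For small $\lambda$ the error is absorbed. Integration in $\om$ gives
\[
\mathcal O(h)\gtrsim\delta h\log\frac1{2\beta_0}\gtrsim\delta h\log\frac\e h
\]
when $h/\e$ is small, depending on $\lambda$.

\textit{The square root.} Suppose $e\cdot\nabla^2d(y_0)e>0$ for a unit tangent vector $e$. Constants may now depend on $y_0$. Consider
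\[
\mathcal S_h=\{\om:|\om-e|\le c_3,\ -c_3\sqrt h\le n\cdot\om<0\}.
\]
If $c_3$, $s_0$ and $h$ are small, then $d(x-s\om)\ge h-c_3\sqrt h\,s+cs^2>0$ for $\om\in\mathcal S_h$ and $s\le s_0$. So $\ell(x,\om)\ge s_0$ on $\mathcal S_h$, and $|\mathcal S_h|\gtrsim\sqrt h$.

Write $o(a)$ for $a$ times a quantity which tends to zero as $(\lambda,\delta,\e)\to0$, uniformly in the other variables. Lemma \ref{lem:meso} applies with $\Lambda=0$ and $\cD\lesssim a^2+\lambda a$. Hence $N_0=o(a)$. By \eqref{loc2} and \eqref{loc3},
\[
\sup_z\int\jv|R_c(z,v)|\dd v=o(a),\qquad \sup|\sigma[R]|=o(a).
\]
From a point $z$ with $|z-y_0|\ge\sqrt\lambda\,\e$, the support of $\fb$ is seen in a solid angle $O(\lambda)$. Thus $\Theta(z)=o(a)$, and $\|K_\mu R(z)\|=o(a)$ by \eqref{loc1}. A ray has length at most $2\sqrt\lambda\,\e$ inside $B_{\sqrt\lambda\e}(y_0)$. For $\om\in\mathcal S_h$ and $\frac12\le|v|\le1$, Duhamel's formula therefore gives
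\[
|R(x,v)|\le Ca\,e^{-c_2s_0/\e}+Ca\sqrt\lambda+o(a)=o(a).
\]
For the same $v$ we have $R(y_0,v)=\fb(y_0,v)+o(a)$. Moreover $|\fb(y_0,v)|\gtrsim a$, because $T_W(y_0)=1+a\e$ and $\p_T\cM_T|_{T=1}=\frac12(|v|^2-4)\cM_1$. Fix $\lambda$ small, and let $\delta$ and $\e$ be small. Then $|F(x,v)-F(y_0,v)|\gtrsim\e a$ on a set of velocities of measure at least $c\sqrt h$. This gives $\mathcal O(h)\gtrsim\lambda\delta\e\sqrt h$.
\end{proof}

\end{document}
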